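# Optimal Correlated Equilibria Are Uncomputable in Two-Player Repeated Games with Perfect Monitoring

Claude

*Autonomous unpublished manuscript*

## Abstract

In a matrix game, an optimal correlated equilibrium is the solution of a small linear program. The same holds in two-player game trees with public chance moves, provided that the mediator recommends one move at a time. We show that under Aumann's original definition, in which each player receives a whole strategy before play, even computability fails. For every rational discount factor in $(0,1)$ there is a bimatrix game, with one adjustable cell, for whose infinite repetition no algorithm computes a player's best correlated equilibrium payoff. No constant-factor approximation is possible either. These games have two players, no chance moves, and perfect monitoring. The threshold problem is complete for the co-recursively enumerable sets. The same construction shows that maximizing social welfare is EXP-complete in explicitly given two-stage games with observed actions and public chance. The proof turns tight incentive constraints into equalities between probability distributions on words.

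## 1 Introduction

One of the main attractions of correlated equilibrium [1] is that one can optimize over it. In a matrix game, the best Nash equilibrium is NP-hard to find, while the best correlated equilibrium is found by linear programming [2]. How much of this advantage survives when the game has several stages?

The answer depends on when the mediator speaks. In a *normal-form correlated equilibrium (NFCE)*, which is Aumann's concept applied to the whole game, each player is privately told a complete plan at the start. In an *extensive-form correlated equilibrium (EFCE)*, each move is disclosed only when it is due. Von Stengel and Forges [3] introduced the EFCE and showed that an optimal one can be computed in polynomial time in two-player games without chance. Farina and Sandholm [4] extended this to triangle-free games, which include all two-player games with public chance moves. Zhang et al. [5] gave algorithms whose cost depends on the amount of private information. For the EFCE, then, hardness comes from what the game hides from the players.

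Less is known about optimal NFCE. In game trees the problem is NP-hard with two players [3]. Cheval et al. [6] proved it PSPACE-hard when the number of players is unbounded, and noted that the best upper bound is EXP. Finding *some* NFCE is in PPAD [7] and has an approximation scheme [8, 9]. For finite-horizon Markov games with a fixed number of players, a setting that goes back to Papadimitriou and Roughgarden [10], Anagnostides et al. [11] recently found an approximate NFCE in fully polynomial time. Public information therefore helps both in optimizing over EFCE and in finding an NFCE. It is natural to ask whether it also helps in optimizing over NFCE.

We show that it does not. Our main result concerns a bimatrix game repeated with discounting and perfect monitoring. **For every rational discount factor, no algorithm can compute the best NFCE payoff of a player, or approximate it within any constant factor** (Theorem 2). In deterministic three-state Markov games the same holds for social welfare (Corollary 1). For explicitly given trees, optimal NFCE is EXP-complete with two players, two stages, observed actions and public chance (Theorem 1). In those same games, optimal EFCE takes polynomial time by [4].

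$$
\boxed{\begin{array}{c}\text{Safe transition}\\ \text{system}\end{array}}
\overset{\text{Lem. 1}}{\iff}
\boxed{\begin{array}{c}\text{Balanced}\\ \text{relation}\end{array}}
\overset{\text{Lem. 2}}{\iff}
\boxed{\begin{array}{c}\text{Matching}\\ \text{of views}\end{array}}
\overset{\text{Lem. 3–5}}{\iff}
\boxed{\begin{array}{c}\text{NFCE in which}\\ \text{the players enter}\end{array}}
$$

*Figure 1: The equivalences behind Theorems 1 and 2.*

Figure 1 outlines the argument. A player who is told a whole plan can work out her expected payoff before she moves. We design a first stage that forces this payoff to equal a fixed constant for almost every recommended plan. This one real equation forces several words written in the plan to coincide. The equations of the two players together force different words to have the same distribution. Finally, equality of distributions expresses that a set of machine configurations is closed under taking steps.

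The effect of future recommendations on present incentives is also the obstacle addressed in [11]. Undecidability is known for constrained Nash equilibria of undiscounted games on graphs with more than two players [12, 13]. Those proofs use independent randomization, whereas the NFCE form a convex set defined by linear inequalities. Our construction uses several familiar devices: side bets that force uniform play, as in [14]; continuation payoffs as a state variable [15]; potential-based reshaping of rewards [16]; and the encoding of words by digit expansions.

## 2 Preliminaries

**Repeated games** A *stage game* has a finite action set and rational payoffs $u_p$ for each player $p\in\{1,2\}$. It is played at dates $t=0,1,\dots$, and both actions are observed after each date. A *plan* $\pi_p$ assigns an action to every finite history. A pair of plans $\pi$ generates action profiles $a^0,a^1,\dots$ and payoffs
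$$U_p(\pi)=\sum_{t\ge0}\delta^t u_p(a^t),$$
where $\delta\in(0,1)$ is the discount factor. In the product topology the sets of plans are compact and metrizable, and $U_p$ is continuous.

**Two-stage games** In a *two-stage game with public chance*, the players move simultaneously, observe both moves and the outcome of a chance move, and move simultaneously again. The game is given as a tree with payoffs in binary. Here $U_p(\pi)$ is the expectation over the chance move.

**Correlated equilibria** Following Hart and Schmeidler [17], an NFCE is a Borel probability measure on pairs of plans such that
$$\mathbb E\,U_p(\psi(\pi_p),\pi_{-p})\le \mathbb E\,U_p(\pi)$$
for each player $p$ and each Borel map $\psi$ from her plans to her plans. Since $\psi$ can be applied on any Borel set of recommendations, this is equivalent to
$$\mathbb E[U_p(\psi(\pi_p),\pi_{-p})\mid\pi_p]\le \mathbb E[U_p(\pi)\mid\pi_p]\quad\text{almost surely.}\tag{1}$$
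The equilibria that we construct have countable support, and our impossibility arguments cover all Borel measures. So the hardness results also hold if the mediator is restricted to discrete distributions.

## 3 Enforcing Equality of Distributions

Three examples show how the construction works.

**First example** Player 1 chooses a row $i\in\{0,1\}$ while Player 2 chooses a column $j\in\{0,1\}$. They must then name the same number $a$. Player 2 pays Player 1 the amount $a$ if $i=j$, and $-a$ otherwise. Suppose that each player, whatever her recommendation, finds the opponent's two choices equally likely and expects a transfer of zero.

A plan of Player 1 contains a number for each cell of her row, and these two numbers must be equal. The same holds for columns. Hence the number has the same *distribution* in all four cells. If the numbers were disclosed only after the first stage, as in an EFCE, only their means would have to agree.

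**Second example** One equation can carry several equalities. If $a,b,a',b'\in\{0,\dots,\sigma-1\}$, then $(a+\sigma b)-a'-\sigma b'=0$ implies $a=a'$ and $b=b'$. So a row can split a pair held in one cell into single letters held in two other cells. With discounting, one equation does this at all positions of an infinite word.

**Third example** Let one cell hold a machine configuration and its successor. Split this pair as in the second example, and link the two parts as in the first. The configuration and its successor then have the same distribution. Every configuration of positive probability must have a successor of positive probability, so the machine runs forever from it.

### 3.1 Balanced Relations

Throughout, $\mathcal X$ is a finite set or a space of infinite words, and $R\subseteq\mathcal X^3$ is closed.

**Definition 1.** $R$ is *balanced* if some probability measure on $R$ has three equal marginals.

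**Definition 2.** A *transition system* consists of a set $C$ of configurations, a start $z\in C$, and finite sets $N_1(c),N_2(c)\subseteq C$ for each $c\in C$. It is *safe* if there is a set $S\ni z$ that meets both $N_1(c)$ and $N_2(c)$ for every $c\in S$.

Put $N_0(c)=\{z\}$. The *relation of the system* is
$$R_z=\big\{\big((f,c),\,(f+1,c),\,(g,d)\big): f,g\in\mathbb Z_3,\ c\in C,\ d\in N_f(c)\big\}.$$
We call $f$ the *flag*.

**Lemma 1.** *$R_z$ is balanced if and only if the system is safe. In that case it is balanced by a measure with countable support.*

Next we describe what a player will know. Let $I=\{0,1,2,3\}$. A *view* is a pair $(i,v)$ with $i\in I$. If $i=0$, then $v=(x^1,x^2,x^3)\in R$. If $i\ge1$, then $v\in\mathcal X$. A view assigns a *content* to each index $j\in I$ of the opponent. The content is $x^j$ if $i=0$ and $j\ge1$, and it is $v$ in all other cases.

**Definition 3.** A *matching of views* is a joint distribution of two views $(i,v)$ and $(j,v')$ such that:

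- the content that $(i,v)$ assigns to $j$ almost surely equals the content that $(j,v')$ assigns to $i$;
- conditional on either view, the index of the other is uniform on $I$.

**Lemma 2.** *A matching of views exists if and only if $R$ is balanced. A balancing measure with countable support gives a matching with countable support.*

### 3.2 Scores and the Entry Stage

Let $\Sigma=\{0,\dots,\sigma-1\}$. In a table indexed by $I\times I$, cell $(0,0)$ holds four letters of $\Sigma$, and every other cell holds one. Their *scores* are
$$
s_{00}(a^0,a^1,a^2,a^3)=\sum_{j=0}^3\sigma^ja^j,\qquad
s_{ij}(a)=-\sigma^{i+j}a\ \ (i\ne j),\qquad
s_{ii}(a)=\sum_{j\ne i}\sigma^{i+j}a\ \ (i\ge1).
$$
Every score has absolute value less than $\sigma^6$.

**Lemma 3.** *For $i\ge1$, the scores in row $i$ sum to zero if and only if its four letters are equal. The scores in row $0$ sum to a given $a\in\Sigma$ if and only if $a^0=a$ and cell $(0,j)$ holds $a^j$ for $j=1,2,3$. The same statements hold for columns.*

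It remains to enforce the two assumptions of the first example. Suppose each player has, among her first actions, four *entry actions* indexed by $I$. A plan *enters* if it begins with one of them.

**Definition 4.** The game has an *entry stage with values* $G_1,G_2$ if the following hold.

- **(E1)** If both plans enter, then $U_1+U_2\le G_1+G_2$.
- **(E2)** For each $k\in I$, Player $p$ has a plan that earns at least $G_p+\mathbf 1[j=k]-\frac14$ against every plan with entry $j$, and at least $0$ against every plan that does not enter.
- **(E3)** A plan that enters earns a negative payoff against a plan that does not.

**Lemma 4.** *In every NFCE of such a game, almost surely both players enter or neither does. Almost surely on the event that they enter, $U_1+U_2=G_1+G_2$. Moreover, for almost every entering recommendation $\pi_p$, the opponent's entry is conditionally uniform and $\mathbb E[U_p\mid\pi_p]=G_p$.*

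The proofs of Lemmas 1–4 are in Appendix A.

## 4 From Balanced Relations to Games

### 4.1 Two-Stage Games with Public Chance

In a finite game, a whole configuration can be treated as one letter with $n$ bits. After entry, chance publicly picks a bit position and the players must name the same bit. The expected transfer between them is the score of the cell. Applied to alternating polynomial-space machines, this gives the following result (Appendix B).

**Theorem 1.** *Deciding whether a two-player two-stage game with public chance has an NFCE with social welfare at least a given threshold is EXP-complete. It remains EXP-hard under the promise that the optimal welfare is $0$ or $1$.*

### 4.2 Repeated Games

A repeated game has no states, so nothing in its rules records which cell was played or which letters may come next. We store this information in the continuation payoffs.

**The machine** Fix a universal Turing machine with a one-way infinite tape. Write its configurations as words in $C=\Sigma^{\omega}$, where $\sigma\ge3$, the blank is $0$, and one letter records the head and the state. One step is a map $F$ in which each output letter depends on at most three adjacent input letters. Put $N_1(c)=N_2(c)=\emptyset$ if $c$ contains a halting letter, and $N_1(c)=N_2(c)=\{F(c)\}$ otherwise. For an initial configuration $z$, the system is safe exactly when the machine does not halt from $z$. We write $(f,c)$ as a single word with first letter $f$, and take $\mathcal X=\Sigma^\omega$.

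**The graph** Fix a rational $\delta\in(0,1)$. Put $D=\sigma^6$ and $H=D/(1-\delta)$, and choose $m$ with
$$5D\,\delta^m<1-\delta^m.\tag{2}$$
We build a finite directed multigraph with integer edge rewards $r(e)$. It has a separate component, with start vertex $q_{ij}$, for each cell.

- For $(i,j)\ne(0,0)$, the component has one loop for each letter $a$, with reward $s_{ij}(a)$.
- The component of $(0,0)$ is a deterministic automaton that reads four letters at a time, with reward $s_{00}$. Its infinite paths from $q_{00}$ spell exactly the quadruples $(x^0,x^1,x^2,x^3)$ such that $(x^1,x^2,x^3)\in R_y$, where $y$ is $x^0$ without its first letter. Such an automaton exists because, once the flags are known, all conditions concern windows of at most three positions.

Now replace each edge by a path of $m$ edges. The first keeps the reward and the others have reward zero. The *value* of an infinite path $e_1,e_2,\dots$ is $\sum_{k\ge0}\delta^kr(e_{k+1})$. It lies in $[-H,H]$. A path from $q_{ij}$ that spells $a_0,a_1,\dots$ has value $\sum_t\delta^{mt}s_{ij}(a_t)$.

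The graph does not depend on $z=(z_1,z_2,\dots)$. The input enters only through
$$\theta=\sum_{t\ge1}\delta^{mt}z_t\in[0,H],$$
which is rational because $z$ is eventually blank.

Let $L=6H/\delta$. Give the vertices distinct potentials $\phi(q)\in\{5L,5^2L,5^3L,\dots\}$, let $\Phi$ be the largest, and define
$$\rho(e)=r(e)+\phi(\operatorname{tail}e)-\delta\,\phi(\operatorname{head}e).$$

**Lemma 5.** *For any sequence of edges $e_1,e_2,\dots$, let $X_t=\sum_{k\ge0}\delta^k\rho(e_{t+k})$. The sequence is a path if and only if $|X_t-\phi(\operatorname{tail}e_t)|\le H$ for all $t$. In that case $X_1-\phi(\operatorname{tail}e_1)$ is its value.*

**The stage game** Fix an integer $K\ge2$, and set
$$W_1=\Phi+H+2,\qquad B=\frac{3W_1}{1-\delta},\qquad W_2=KB,\qquad G_1=W_2,\qquad G_2=1.$$
Let $\kappa_{ij}=\phi(q_{ij})+\theta\,\mathbf 1[i=j=0]$, and let $\epsilon_1=1$ and $\epsilon_2=-1$. Each player has four *entries* and four *exits*, both indexed by $I$. She also has a *move* $(e,b)$ for each edge $e$ and bit $b$.

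| Action of $p$ | Action of the opponent | Payoff to $p$ |
|---|---|---|
| entry | entry, giving cell $(i,j)$ | $G_p-\delta(W_p+\epsilon_p\kappa_{ij})$ |
| move $(e,b)$ | the same move | $(1-\delta)W_p+\epsilon_p\rho(e)$ |
| exit $k$ | entry $j$ | $G_p+\mathbf 1[j=k]-\frac14$ |
| exit | move $(e,b)$ | $W_p+\epsilon_p\phi(\operatorname{tail}e)-H$ |
| exit | exit | $0$ |
| all other pairs | | $-M$ |

Let $P$ be a rational bound on the absolute values in the first five lines, valid for all $\theta\in[0,H]$. We take
$$M=\max\Big\{\frac{4P}{\delta(1-\delta)},\ \frac{PW_2}{W_1}\Big\}.$$
An exit always earns at least $0$, and it holds the opponent to at most $0$. Call the repeated game $\Gamma_z$.

**Proposition 1.** *If some NFCE of $\Gamma_z$ enters at date $0$ with positive probability, then $R_z$ is balanced. If $R_z$ is balanced, then $\Gamma_z$ has an NFCE with countable support and payoffs $(G_1,G_2)$.*

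Without entries, Player 1 cannot earn more than $B=G_1/K$ in equilibrium. This yields the main theorem (Appendix C).

**Theorem 2.** *For every rational $\delta\in(0,1)$ and every integer $K\ge2$, there is a rational bimatrix game with a distinguished cell that has the following property. From any Turing machine $\mathcal M$ one can compute a rational transfer between the players in that cell so that, in the resulting $\delta$-discounted repeated game with perfect monitoring:*

1. *if $\mathcal M$ does not halt, some NFCE with countable support gives Player 1 payoff $K$;*
2. *if $\mathcal M$ halts, every NFCE gives Player 1 payoff at most $1$.*

*Consequently, no algorithm approximates the best NFCE payoff of a player within a constant factor or a constant additive error.*

**Corollary 1.** *For every rational $\delta\in(0,1)$, it is undecidable whether the optimal NFCE welfare of a two-player $\delta$-discounted Markov game is $0$ or $1$. This holds with three states, deterministic transitions and observed actions, where plans may depend on the history.*

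The degree of undecidability is exactly that of non-halting.

**Proposition 2.** *The problem of deciding whether a two-player discounted repeated game has an NFCE that gives Player 1 at least a given rational payoff is complete for the co-recursively enumerable sets.*

## 5 Conclusions

Public information makes optimal correlation tractable in two-player game trees when recommendations are disclosed move by move. When they are disclosed in advance, the problem is EXP-complete with two stages and uncomputable in repeated games. The private information needed for the hardness is created by the recommendations themselves.

Our results concern exact incentive constraints. If both the incentives and the objective may be violated by a given $\varepsilon>0$, truncating the horizon gives a finite linear program. The stage game in Theorem 2 is large and depends on $\delta$, and the games in Theorem 1 have exponentially large payoffs. We do not know whether the undecidability persists in turn-based Markov games.

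## Broader Impact

This work is theoretical. It shows that a designer of automated mediators cannot treat the timing of recommendations as an implementation detail. A general method for optimal mediation of repeated play must withhold future recommendations, allow some slack in incentives, or restrict the class of games.

## A Enforcing Equality of Distributions

**Proof of Lemma 1.** Suppose $R_z$ is balanced. The pairs $(f,c)$ and $(f+1,c)$ have the same law, so $f$ is uniform and independent of $c$. Also $c$ and $d$ have a common law. Let $S$ be its set of atoms. Since $d=z$ whenever $f=0$, we have $z\in S$. For $c\in S$ and $f\in\{1,2\}$, the pair $(f,c)$ has positive probability. So $d$ lies in the finite set $N_f(c)$ with positive probability, and that set meets $S$.

Conversely, let $S$ witness safety. Choose $n_f(c)\in N_f(c)\cap S$ for all $c\in S$ and $f\in\mathbb Z_3$. Generate $c$ from $z$ by applying $k$ maps chosen independently and uniformly from $\{n_1,n_2\}$, where $k\ge0$ has probability $\frac13(\frac23)^k$. Draw $f$ and $g$ independently and uniformly, and put $d=n_f(c)$. With probability $\frac13$ this resets the number of steps to zero, and otherwise it adds one random step. Hence $d$ has the law of $c$, and the three marginals agree. The support is countable. ∎

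**Proof of Lemma 2.** In a matching, $(i,j)$ is uniform on $I^2$. Further, $v$ is independent of $j$ given $i$, and $v'$ is independent of $i$ given $j$. Let $\nu$ be the law of $v$ given $i=1$, and fix $j\ge1$. In cell $(1,j)$ we have $v'=v$, so $v'$ has law $\nu$ given $j$. In cell $(0,j)$ the $j$-th component of $v$ equals $v'$. So the law of $v$ given $i=0$ is a measure on $R$ whose three marginals are $\nu$.

Conversely, take a measure on $R$ with common marginal $\nu$. Draw $(i,j)$ uniformly. If $i,j\ge1$, give both players the same sample from $\nu$. Otherwise draw a triple from the measure. A player with index $0$ receives the triple, and a player with index $k\ge1$ receives its $k$-th component. The contents agree. Given a player's index, the law of what she receives does not depend on the other index, so the other index is uniform given her view. ∎

**Proof of Lemma 3.** Suppose $\sum_e\sigma^en_e=0$, where the exponents are distinct nonnegative integers and the $n_e$ are integers with $|n_e|\le\sigma-1$. Then every $n_e$ is zero, since the highest nonzero term would exceed the sum of the others in absolute value.

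Write $a_{ij}$ for the letter in cell $(i,j)$. For $i\ge1$, the sum of row $i$ is $\sum_{j\ne i}\sigma^{i+j}(a_{ii}-a_{ij})$. The sum of row $0$, minus $a$, is $(a^0-a)+\sum_{j\ge1}\sigma^j(a^j-a_{0j})$. Both claims follow. Columns are the same because $s_{ij}=s_{ji}$. ∎

**Proof of Lemma 4.** Let $A_p$ be the event that Player $p$ enters, and let $j$ denote her opponent's entry. By (1) and (E2), for each $k\in I$, almost surely
$$\mathbb E[U_p\mid\pi_p]\ge\mathbb E\big[(G_p+\mathbf 1[j=k]-\tfrac14)\mathbf 1_{A_{-p}}\mid\pi_p\big].\tag{3}$$
Average over $k$, integrate over $A_p$, and add the inequalities of the two players:
$$\mathbb E\big[(U_1+U_2-G_1-G_2)\mathbf 1_{A_1\cap A_2}\big]+\mathbb E\big[U_1\mathbf 1_{A_1\setminus A_2}\big]+\mathbb E\big[U_2\mathbf 1_{A_2\setminus A_1}\big]\ge0.$$
The first integrand is nonpositive by (E1). The other two are negative on their events by (E3). So $A_1=A_2$ up to a null set, and $U_1+U_2=G_1+G_2$ almost surely on this event.

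On this event, (3) now reads
$$\mathbb E[U_p\mid\pi_p]\ge G_p+\max_k\Pr[j=k\mid\pi_p]-\tfrac14\ge G_p.$$
The two payoffs sum to $G_1+G_2$, so both inequalities are almost surely equalities for both players. ∎

## B Two-Stage Games with Public Chance

**Proof of Theorem 1.** The normal form has exponential size, so linear programming puts the problem in EXP.

For hardness we use that every language in EXP is decided by an alternating polynomial-space machine [18]. We may assume that all branches halt and that each nonterminal configuration has two successors. Given an input, let $z$ be the initial configuration, and define:

- $N_f(c)$ is the set containing the $f$-th successor, if $c$ is universal;
- $N_1(c)=N_2(c)$ is the set of both successors, if $c$ is existential;
- $N_1(c)=N_2(c)=\{c\}$, if $c$ is accepting;
- $N_1(c)=N_2(c)=\emptyset$, if $c$ is rejecting.

By induction on the computation tree, this system is safe exactly when the machine accepts. Encode flagged configurations by $n$ bits, and put $\sigma=2^n$ and $\mathcal X=\Sigma$. Membership in $R_z$ is decided by a NAND circuit of polynomial size.

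**Scores.** For bits $u,v,w$, we have $w=\operatorname{NAND}(u,v)$ exactly when $u+v+2w-2-s=0$ for some bit $s$. Let $y$ list the $3n$ input bits, the gate bits, and one slack bit per gate. Add the equation that the output is $1$. Each equation has an integer residual of absolute value at most $3$. Let $\Lambda(y)$ be the sum of the residuals weighted by distinct powers of $4$. Then $\Lambda$ is affine, and it vanishes exactly when all the equations hold.

Each cell will hold a bit vector indexed by $\{0,\dots,\ell\}$, where $\ell$ is the length of $y$. Bit $0$ is a *password* and does not affect the score. In cell $(0,0)$ the remaining bits are $y$, with inputs $a^1,a^2,a^3$, and the score is
$$s_{00}(0,a^1,a^2,a^3)+\sigma^4\Lambda(y).$$
In any other cell, bits $1,\dots,n$ encode a letter $a$ and the score is $s_{ij}(a)$. Write the score of a bit vector $b$ in cell $(i,j)$ as $c_{ij}+\sum_tw_{ijt}b_t$.

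In row $0$, the terms other than $\sigma^4\Lambda$ sum to less than $\sigma^4$ in absolute value. So a zero sum forces $\Lambda(y)=0$, and hence $(a^1,a^2,a^3)\in R_z$. By Lemma 3, any row or column with zero sum holds the contents of a view. Conversely, the contents of any view can be completed to bit vectors with zero sum, by choosing the correct gate and slack bits.

**The game.** Each player first chooses one of four entries or one of four exits. Two exits end the game with payoffs $(0,0)$. Exit $k$ against entry $j$ ends it with payoff $\frac12+\mathbf 1[j=k]-\frac14$ for the exiting player and $-M$ for the other.

After entries $(i,j)$, chance publicly draws $t\in\{0,\dots,\ell\}$ uniformly, and each player names a bit. If the bits differ, both get $-M$. If both equal $b$, Player 1 gets $\frac12+c_{ij}+(\ell+1)w_{ijt}b$, and Player 2 gets $1$ minus this amount. Here $M=4(\ell+1)P$, where $P$ bounds the absolute values of all other payoffs.

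The game has polynomial size and has an entry stage with $G_1=G_2=\frac12$. Welfare never exceeds $1$.

**An entering NFCE implies acceptance.** Suppose an NFCE enters with positive probability. By Lemma 4, welfare is almost surely $1$ upon entry. So the two plans specify the same bit vector in the cell that is played. By the same lemma, the opponent's entry is uniform and each player's conditional payoff is $\frac12$. So the four bit vectors in her plan have zero total score, and they define a view. Conditional on entry, the two views form a matching. Lemmas 1 and 2 show that the machine accepts. If it rejects, both players therefore exit in every NFCE, and welfare is $0$.

**Acceptance implies welfare $1$.** Draw a matching of views and, independently, a uniform password for each of the sixteen cells. Tell each player her view and the passwords of her row or column. Her plan enters at her index and uses the corresponding bit vectors, with all unused bits equal to zero.

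Obedience earns $\frac12$ in conditional expectation, and so does every exit. After the recommended entry, changing a bit earns $-M$. After any other entry, the player does not know the password. She then earns $-M$ with probability at least $1/(2(\ell+1))$, so her expected payoff is negative. This is an NFCE with welfare $1$. ∎

## C Repeated Games

### C.1 Paths and Continuation Payoffs

**Proof of Lemma 5.** Put $Y_t=X_t-\phi(\operatorname{tail}e_t)$. From $X_t=\rho(e_t)+\delta X_{t+1}$ we get
$$Y_t=r(e_t)+\delta\big(\phi(\operatorname{tail}e_{t+1})-\phi(\operatorname{head}e_t)\big)+\delta Y_{t+1}.$$
On a path the middle term vanishes. Since $Y_t$ is bounded, it equals $\sum_k\delta^kr(e_{t+k})$, which lies in $[-H,H]$. Conversely, if $|Y_t|\le H$ for all $t$, the middle term has absolute value at most $3H<\delta L$. Distinct potentials differ by at least $L$, so $\operatorname{tail}e_{t+1}=\operatorname{head}e_t$. ∎

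If the players enter at $(i,j)$ and then play identical moves with edges $e_1,e_2,\dots$, Player $p$'s continuation payoff at date $t\ge1$ is $W_p+\epsilon_pX_t$. Her total payoff is
$$U_p=G_p+\delta\epsilon_p(X_1-\kappa_{ij}).\tag{4}$$

### C.2 Proof of Proposition 1

Let $W=W_1+W_2$. The stage welfare is $(1-\delta)W$ when the players make identical moves, and it is smaller at every other profile. Indeed, two entries give $G_1+G_2-\delta W$, and $G_1+G_2<W$. Two exits give $0$. All remaining profiles give at most $P-M<0$.

It follows that (E1) holds, with equality exactly when the players make identical moves at all dates $t\ge1$. Playing exit $k$ forever gives (E2). Condition (E3) holds because $-M+\delta P/(1-\delta)<0$.

**An entering NFCE balances the relation.** Fix an NFCE that enters with positive probability. All statements below hold almost surely on the event of entry.

*Step 1: each plan determines the play in four cells.* By Lemma 4, the moves are identical at all dates $t\ge1$. Given the cell, the play can therefore be computed from either plan alone, by letting the opponent copy it. Each of the opponent's entries has conditional probability $\frac14$. So almost every entering plan determines four sequences of moves, each realized with conditional probability $\frac14$. In particular, any property that the realized sequence has almost surely also holds for all four sequences of almost every entering plan.

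*Step 2: the sequences are paths.* Fix an entry of the opponent and a date $t\ge1$. Player $p$ can follow her plan, except that after this entry she exits forever from date $t$ on. Her continuation payoff is then at least $W_p+\epsilon_p\phi(\operatorname{tail}e_t)-H$. By (1) and Step 1, this is at most $W_p+\epsilon_pX_t$. The inequalities of the two players give $|X_t-\phi(\operatorname{tail}e_t)|\le H$ for all $t$, and Lemma 5 applies.

*Step 3: the paths start at the right vertices.* Take a plan of Player 1 with entry $i$. Let its path in cell $(i,j)$ start at $q'_j$ and have value $V_j$. Lemma 4 and (4) give
$$\sum_{j}\big(\phi(q'_j)-\phi(q_{ij})\big)+\sum_jV_j-\theta\,\mathbf 1[i=0]=0.\tag{5}$$
The first sum is an integer multiple of $L$. The remaining terms have total absolute value at most $5H<L$. So the first sum is zero. A sum of four powers of $5$ determines its terms up to order. Hence each $q'_j$ is one of $q_{i0},\dots,q_{i3}$.

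By the same argument for Player 2, the path played in cell $(i,j)$ starts at one of $q_{0j},\dots,q_{3j}$. The sixteen start vertices are distinct, so it starts at $q_{ij}$.

*Step 4: each plan is a view.* The four paths now spell words. Put $z_0=0$. Let $n_t$ be the sum of the four scores at position $t$, minus $z_t$ if $i=0$. Equation (5) becomes $\sum_t\delta^{mt}n_t=0$, with integers $|n_t|\le5D$. By (2), the first nonzero term would exceed the sum of all later terms in absolute value. So every $n_t$ is zero.

Apply Lemma 3 at each position. If $i\ge1$, the four words are equal. If $i=0$, then $x^0=(0,z_1,z_2,\dots)$, so $(x^1,x^2,x^3)\in R_z$, and the word in cell $(0,j)$ is $x^j$. In both cases the plan defines a view. The same holds for Player 2.

Both plans generate the same play, so the contents of the views agree in the cell that is played. Conditional on entry, the views therefore form a matching. By Lemma 2, $R_z$ is balanced.

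**A balanced relation gives an NFCE.** By Lemmas 1 and 2 there is a matching of views with countable support. Draw it, together with independent uniform password bits $b_{ij}$ for the sixteen cells. Each player learns her view and the four passwords of her row or column.

Her plan enters at her index. If cell $(i,j)$ results, it follows the path from $q_{ij}$ that spells her content for that cell, using $x^0=(0,z_1,z_2,\dots)$ in cell $(0,0)$. The first move carries the bit $b_{ij}$, and later moves carry $0$. After every other history the plan exits forever.

By Lemma 3, the four path values in a plan sum to $\theta$ if its index is $0$, and to zero otherwise. By (4), obedience earns $G_p$ conditional on everything the player has learned. We check the deviations according to the action at date $0$.

- *An exit* earns $G_p$ in expectation at date $0$, because the opponent's entry is uniform. It earns at most $0$ afterwards.
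- *A move* earns $-M$, and at most $0$ afterwards.
- *The recommended entry* leads to a cell whose schedule the player knows. Suppose she first departs from it at date $t$. An exit earns $W_p+\epsilon_p\phi(\operatorname{tail}e_t)-H\ge0$, and any other departure earns $-M$. Later payoffs are at most $0$. By Lemma 5, neither beats $W_p+\epsilon_pX_t$.
- *Another entry* leads to a cell $(i,j)$ whose password is uniform given her information. If she exits at date $1$, her total payoff is at most
$$G_p-\delta\epsilon_p\theta\,\mathbf 1[i=j=0]-\delta H\le G_p.$$
Any other action at date $1$ earns $-M$ with probability at least $\frac12$. Her expected total is then at most $P/(1-\delta)-\delta M/2<0$.

No deviation is profitable. ∎

### C.3 Proofs of the Main Results

**Proof of Theorem 2.** Let $z$ be the initial configuration from which the universal machine simulates $\mathcal M$. The stage game of $\Gamma_z$ depends on $z$ only through a transfer of $\delta\theta$ from Player 1 to Player 2 in the entry cell $(0,0)$.

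If $\mathcal M$ does not halt, Lemma 1 and Proposition 1 give an NFCE with countable support in which Player 1 earns $G_1=KB$.

Suppose $\mathcal M$ halts. By the same results, no NFCE enters at date $0$ with positive probability. Fix an NFCE and a history $h$ that it reaches with positive probability. Conditional on reaching $h$, the continuation plans form an NFCE: a profitable deviation from them could be applied after $h$, and would be profitable in the original game. Hence entries are almost surely never played.

Put $\lambda=W_1/W_2\in(0,1)$. At a pair of identical moves,
$$u_1+\lambda u_2=2(1-\delta)W_1+(1-\lambda)\rho(e)\le3W_1,$$
since $|\rho(e)|\le D+\Phi\le W_1$. At every other profile without entries, $u_1+\lambda u_2\le0$, because $\lambda M\ge P$. So $\mathbb E\,U_1+\lambda\,\mathbb E\,U_2\le B$. Player 2 can secure $0$ by always exiting, so $\mathbb E\,U_1\le B$. Dividing all payoffs by $B$ completes the proof. ∎

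**Proof of Corollary 1.** Use the same payoff table with three states. In the initial state only entries and exits are available. Two entries lead to an absorbing state in which only moves and exits are available. Every other profile leads to an absorbing state with zero payoffs.

The proof of Proposition 1 applies to this game. Conditions (E1)–(E3) hold, the deviations used in its first part are still available, and the bounds in its second part remain valid. If the machine halts, both players exit at once in every NFCE, and welfare is $0$. Otherwise the optimal welfare is $G_1+G_2$. Divide all payoffs by this number. ∎

**Proof of Proposition 2.** Hardness follows from Theorem 2. For membership, let $c$ be the threshold, and put
$$\eta_T=\frac{\delta^T\max_{p,a}|u_p(a)|}{1-\delta}.$$
Consider distributions on pairs of $T$-date plans that give Player 1 at least $c-\eta_T$, and under which no deviation gains more than $2\eta_T$. They form the feasible set of a finite rational linear program. We claim that an NFCE with payoff at least $c$ exists exactly when all these programs are feasible. Negative instances can then be recognized by searching for an infeasible program.

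Truncating such an NFCE gives a feasible point for every $T$. Conversely, extend a feasible point for each $T$ to a measure $\mu_T$ on infinite plans, using a fixed action at later dates. By compactness, a subsequence converges weakly to a measure $\mu$, and $\mathbb E_\mu U_1\ge c$.

If a deviation depends on only finitely many coordinates of the recommendation, its gain is a continuous function of the plans. Its expected gain under $\mu_T$ is at most $4\eta_T$ for large $T$, so its expected gain under $\mu$ is at most zero.

Now let $\psi$ be any Borel deviation, and enumerate its output coordinates. Replace the first $n$ of them by functions of finitely many input coordinates that agree with them outside a set of measure $2^{-n}$. Replace the others by constants. The resulting deviations converge to $\psi$ almost surely. By dominated convergence, $\psi$ is not profitable. So $\mu$ is an NFCE. ∎
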